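\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathsf F}
\newcommand{\GG}{\mathsf G}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the large gap asymptotics for Airy kernel determinants with discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Charlier--Claeys formula for Airy kernel Fredholm determinants with $m$ jump discontinuities, with the same error term and the same uniformity. The proof rests on the Cauchy--Schwarz inequality, an exact differential identity, and the comparison of one scalar linear equation with the Coulomb wave equation. It uses neither Riemann--Hilbert problems nor Painlev\'e asymptotics. The case $m=1$, with its Barnes $G$-function constant, is proved along the way.
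\end{abstract}

\section{Introduction}

\paragraph{Airy kernel Fredholm determinants.}
The eigenvalues of many large Hermitian random matrices behave, near a soft edge, like the determinantal point process with kernel
\begin{equation}\label{K}
K(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty \Ai(x+t)\Ai(y+t)\,dt .
\end{equation}
Write $N_{(x,+\infty)}$ for its counting function. Given $x_1>\cdots>x_m$ and $\beta_1,\ldots,\beta_m\in i\mathbb R$, let $\chi_j$ be the indicator function of $(x_j,+\infty)$ and put
\[
f=\exp\Big(-2\pi i\sum_{j=1}^m\beta_j\chi_j\Big),\qquad g=1-f .
\]
The joint exponential moments of the counting function are Fredholm determinants \cite{Soshnikov}:
\begin{equation}\label{E}
E(\vec x;\vec\beta):=\mathbb E\prod_{j=1}^m e^{-2\pi i\beta_jN_{(x_j,+\infty)}}=\det(1-Kg)\big|_{L^2(x_m,+\infty)} .
\end{equation}
They can be expressed through the Painlev\'e II equation if $m=1$ \cite{TW}, and through a coupled system of such equations in general \cite{CD}.

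\paragraph{Large gap asymptotics.}
For $m=1$, the behavior of $E$ as $x_1\to-\infty$ was conjectured in \cite{BCI} and established by Bothner and Buckingham \cite{BB}. Bothner, Its and Prokhorov \cite{BIP} gave a second derivation, based on an action integral and on asymptotics for Painlev\'e II. Charlier and Claeys \cite{CC} treated every $m$. They start from the result of \cite{BB} and add one discontinuity at a time, by a steepest descent analysis of a Riemann--Hilbert (RH) problem with a global parametrix and with Airy and confluent hypergeometric local parametrices. Formulas of the same shape are now known for other processes, see e.g.\ \cite{CM,Xu}. For Toeplitz determinants and circular ensembles there are also operator-theoretic and probabilistic methods \cite{BW,CMNN}, but we know of no earlier proof for \eqref{E} that avoids RH analysis.

\paragraph{Main result.}
We reprove the main theorem of \cite{CC}. Let $G$ be Barnes' $G$-function, and for $0>x>y$ let
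\[
\mu(x)=\frac{2}{3\pi}|x|^{3/2},\qquad \sigma^2(x)=\frac{3}{4\pi^2}\log|4x|,\qquad
\Sigma(x,y)=\frac1{2\pi^2}\log\frac{\big(|x|^{1/2}+|y|^{1/2}\big)^2}{x-y}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{thm}
Fix $m\ge1$ and $\delta>0$, and let $\vec x=r\vec\tau$. As $r\to+\infty$,
\begin{equation}\label{product}
E(\vec x;\vec\beta)=e^{-4\pi^2\sum_{k<j}\beta_j\beta_k\Sigma(\tau_k,\tau_j)}\prod_{j=1}^mE(x_j;\beta_j)\,\Big(1+\bigO\Big(\frac{\log r}{r^{3/2}}\Big)\Big).
\end{equation}
More explicitly,
\begin{equation}\label{explicit}
\log E(\vec x;\vec\beta)=\Lambda(\vec x;\vec\beta)+\bigO\Big(\frac{\log r}{r^{3/2}}\Big),
\end{equation}
where
\[
\Lambda=\sum_{j=1}^m\Big(-2\pi i\beta_j\mu(x_j)-2\pi^2\beta_j^2\sigma^2(x_j)+\log G(1+\beta_j)G(1-\beta_j)\Big)-4\pi^2\sum_{k<j}\beta_j\beta_k\Sigma(x_k,x_j).
\]
Both estimates are uniform for $\beta_1,\ldots,\beta_m$ in compact subsets of $i\mathbb R$ and for all $\vec\tau$ with $\tau_1<-\delta$ and $\tau_k-\tau_{k+1}>\delta$, $1\le k<m$.
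\end{theorem}

\begin{remark}
The proof exploits the fact that $f$ is bounded above and away from zero. Two applications of the Cauchy--Schwarz inequality then give the density of the process weighted by $f$ to leading order, and this takes the place of the RH analysis. Leading order is enough because we first compute $(1-\frac23\sum_j x_j\partial_{x_j})\log E$, in which the terms of size $r^{3/2}$ cancel. No upper bound on $|\tau_m|$ is needed. The companion result \cite[Theorem 1.2]{CC}, in which the weight vanishes on $(x_1,+\infty)$, is not treated here.
\end{remark}

\begin{remark}
Several ingredients are borrowed. Equations \eqref{CDF}--\eqref{ode} and their derivation by commutators are those of Tracy and Widom \cite{TW}, adapted to a step weight (see also \cite{CD}). Identity \eqref{diffid} is a multi-point form of the action formula of \cite{BIP}, and the induction on the discontinuities follows \cite{CC}. Inequalities like \eqref{CS} are classical for Christoffel functions \cite{Nevai,Simon}. Liouville's comparison method \cite{Olver} was applied to a Lax equation in \cite{BCLM}, and confluent hypergeometric functions, of which Coulomb functions are a special case, are known to describe jumps \cite{IK}. Our contribution is to combine these so that \eqref{CS} provides both the a priori bounds and the connection data. The only results quoted in the proof are textbook facts on the Airy kernel and on special functions.
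\end{remark}

\paragraph{Outline.}
Section \ref{sec:id} contains the exact identities. In Section \ref{sec:as} we estimate the functions that appear in them, and in Section \ref{sec:int} we integrate and prove Theorem \ref{thm}. The appendix records what we need about Coulomb wave functions.

\section{Differential identity for $E$}\label{sec:id}

Throughout, we use the real parameters
\[
\alpha_j=-2\pi i\beta_j,\qquad s_j=e^{\alpha_j+\cdots+\alpha_m},\qquad s_{m+1}=1,\qquad \gamma_j=s_{j+1}-s_j .
\]
Thus $f=s_j$ immediately to the right of $x_j$, and $g=\sum_j\gamma_j\chi_j$. The inner product of $L^2(\mathbb R)$ is $(\cdot,\cdot)$.

\paragraph{The weighted kernel.}
The operator $K$ is an orthogonal projection on $L^2(\mathbb R)$. The map $x\mapsto K_x=K(x,\cdot)$ is smooth with values in $L^2(\mathbb R)$, and it decays rapidly at $+\infty$ together with its derivatives. Hence $KgK=\int g(y)K_y\otimes K_y\,dy$ is trace class and smooth in the parameters, and $E=\det(1-KgK)$. Since $1-KgK=(1-K)+KfK\ge\min f>0$, we may define the positive operator $k=K(1-KgK)^{-1}$. It has the smooth symmetric kernel $k(x,y)=(K_x,(1-KgK)^{-1}K_y)$, and
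\begin{equation}\label{alg}
kK=k,\qquad kfK=Kfk=K,\qquad kfk=k .
\end{equation}
It follows that $1+kg$ is the inverse of $1-Kg$ on functions that are square integrable on $(x_m,+\infty)$, and that $(1+kg)K_y=k(\cdot,y)$. We write
\[
\rho(x)=k(x,x),\qquad k_j(x)=k(x,x_j).
\]
If $\partial$ is the derivative in one of the parameters and $h$ is a fixed smooth function, then
\begin{equation}\label{var}
\partial\log E=-\int\rho\,\partial g,\qquad \partial\,(1+kg)h=k\,\partial g\,(1+kg)h .
\end{equation}
We will use this with $\partial_{x_l}g=-\gamma_l\delta_{x_l}$ and $\partial_{s_1}g=-\chi_1$.

\paragraph{Differential equations.}
Set $\psi=(1+kg)\Ai$, $\tilde\varphi=(1+kg)\Ai'$, $u=(\Ai,g\psi)$, and
\[
\varphi=\tilde\varphi-u\psi,\qquad w=\binom\psi\varphi,\qquad w_j=w(x_j)=\binom{q_j}{p_j},\qquad v=\sum_j\gamma_jq_j^2 .
\]
The functions $\psi,\varphi,k_j,\rho$ are smooth on $\mathbb R$ and decay rapidly at $+\infty$. With $\wedge$ denoting the determinant of two column vectors, we claim that
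\begin{gather}
k(x,y)=\frac{w(x)\wedge w(y)}{x-y},\qquad \rho=w'\wedge w,\label{CDF}\\
\rho'=-\psi^2+\sum_j\gamma_jk_j^2,\label{rhoprime}\\
w'=\binom{\varphi}{(x+v)\psi}+\sum_j\gamma_jk_jw_j .\label{ode}
\end{gather}
The two forms of \eqref{K} give, for smooth $h$ decaying rapidly at $+\infty$,
\begin{align*}
(1-Kg)(xh)&=x(1-Kg)h+(\Ai',gh)\Ai-(\Ai,gh)\Ai',\\
(1-Kg)h'&=\big((1-Kg)h\big)'-(\Ai,gh)\Ai+\sum_j\gamma_jh(x_j)K_{x_j}.
\end{align*}
For the second formula, use $(\partial_x+\partial_y)K=-\Ai(x)\Ai(y)$ and integrate by parts. Taking $h=k(\cdot,y)$, we find
\[
(1-Kg)\big[(x-y)k\big]=\tilde\varphi(y)\Ai-\psi(y)\Ai',\qquad
(1-Kg)(\partial_x+\partial_y)k=-\psi(y)\Ai+\sum_j\gamma_jk_j(y)K_{x_j}.
\]
Applying $1+kg$ gives \eqref{CDF} and \eqref{rhoprime}. In the same way, with $\tilde u=(\Ai',g\psi)=(\Ai,g\tilde\varphi)$, the choices $h=\psi$ and $h=\tilde\varphi$ give
\[
\psi'=\tilde\varphi-u\psi+\sum_j\gamma_jq_jk_j,\qquad
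\tilde\varphi'=(x-2\tilde u)\psi+u\tilde\varphi+\sum_j\gamma_j\tilde\varphi(x_j)k_j .
\]
This is \eqref{ode} with $u^2-2\tilde u$ in place of $v$. The two numbers are equal, because
\[
-\sum_j\gamma_jq_j\Ai(x_j)=\int g\,(\Ai\,\psi)'=2\tilde u-u^2+\sum_j\gamma_jq_j\big(q_j-\Ai(x_j)\big).
\]

\paragraph{The identity.}
Let $b_j=w\wedge w_j=p_j\psi-q_j\varphi=(x-x_j)k_j$, and define
\[
\D=\sum_jx_j\partial_{x_j},\qquad S=\big(1-\tfrac23\D\big)\log E-\tfrac13\sum_j\gamma_jq_jp_j .
\]
We show that
\begin{equation}\label{diffid}
\partial_{\alpha_1}S=-\sum_{j=1}^m\gamma_jI_j,\qquad I_j=s_1\int_{x_1}^{\infty}\Big(q_j^2\psi^2+\frac{b_j^2}{x-x_j}\Big)dx .
\end{equation}
Note that $\partial_{\alpha_1}=s_1\partial_{s_1}$, and write $\langle h\rangle=\int_{x_1}^\infty h$. By \eqref{var}, we have $\D\log E=\sum_j\gamma_jx_j\rho(x_j)$ and
\begin{gather*}
\partial_{s_1}\log E=\langle\rho\rangle,\qquad \partial_{s_1}\rho(x_j)=-\langle k_j^2\rangle,\qquad \partial_{s_1}u=-\langle\psi^2\rangle,\\
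\partial_{s_1}q_j=-\langle k_j\psi\rangle,\qquad \partial_{s_1}p_j=-\langle k_j\varphi\rangle+q_j\langle\psi^2\rangle .
\end{gather*}
Since $\partial_{s_1}\gamma_1=-1$, this gives
\begin{equation}\label{dS}
3\,\partial_{s_1}S=3\langle\rho\rangle+2x_1\rho(x_1)+q_1p_1-v\langle\psi^2\rangle+\sum_j\gamma_j\big\langle2x_jk_j^2+k_j(p_j\psi+q_j\varphi)\big\rangle .
\end{equation}
On the other hand, $(\psi\varphi)'=\rho+2\psi\varphi'$ by \eqref{CDF}, so \eqref{rhoprime} and \eqref{ode} imply
\[
(2x\rho+\psi\varphi)'=3\rho+2v\psi^2+2\sum_j\gamma_j\big(xk_j^2+p_jk_j\psi\big).
\]
Integrate this over $(x_1,+\infty)$ and use the result to eliminate the first three terms on the right of \eqref{dS}. What remains is $-3v\langle\psi^2\rangle-\sum_j\gamma_j\langle2(x-x_j)k_j^2+k_jb_j\rangle$, which proves \eqref{diffid}.

\section{Asymptotic analysis of $\rho$ and $w$}\label{sec:as}

After replacing $r$ by $\delta r$, we may assume that
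\begin{equation}\label{sep}
x_1\le-r,\qquad x_j-x_{j+1}\ge r\quad(1\le j<m),\qquad |\alpha_j|\le\alpha_*\quad(1\le j\le m).
\end{equation}
From now on $r$ is large. The threshold for $r$, the constants $C$ and the $\bigO$-terms depend only on $m$ and $\alpha_*$. A consequence of \eqref{sep} is
\begin{equation}\label{ratio}
\frac{|x_l|}{|x_j|}\le1+\frac{|x_j-x_l|}{r}\le\frac{2|x_j-x_l|}{r},\qquad l\ne j .
\end{equation}

\subsection{The density}

By \eqref{alg}, $K(x,x)=\int fk(\cdot,x)K_x$ and $\rho(x)=\int k(\cdot,x)K_x=\int fk(\cdot,x)^2$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{CS}
\frac{K(x,x)^2}{\int fK_x^2}\le\rho(x)\le\int f^{-1}K_x^2 .
\end{equation}
Since $\int K_x^2=K(x,x)$, a first consequence is
\begin{equation}\label{crude}
C^{-1}K(x,x)\le\rho(x)\le CK(x,x),\qquad x\in\mathbb R .
\end{equation}
Now let $x\le-1$ and $d(x)=\min_j|x-x_j|>0$. We have $f(y)=f(x)$ for $|y-x|<d(x)$. Hence
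\[
\int f^{\pm1}K_x^2=f(x)^{\pm1}\big(K(x,x)+\bigO(T)\big),\qquad T=\int_{|y-x|\ge d(x)}K(x,y)^2dy,
\]
and \eqref{CS} yields $f(x)\rho(x)=K(x,x)+\bigO(T)$. The standard Airy asymptotics \cite[\S9.7]{NIST} give
\[
K(x,x)=\frac{\sqrt{|x|}}\pi+\bigO\Big(\frac1{|x|}\Big),\qquad K(x,y)^2\le C\,\frac{|x/y|^{1/2}+|y/x|^{1/2}}{(x-y)^2}\quad(y\in\mathbb R).
\]
The substitution $y=xt$ shows that $T\le C/d(x)+C/|x|$, and so
\begin{equation}\label{density}
f(x)\rho(x)=\frac{\sqrt{|x|}}{\pi}+\bigO\Big(\frac1{d(x)}+\frac1{|x|}\Big),\qquad x\le-1 .
\end{equation}
Using \eqref{crude} on $(x_1,x_1+|x_1|^{-1/2})$ and on $(-1,+\infty)$, and \eqref{density} in between, we also get
\begin{equation}\label{L1}
\int_{x_1}^\infty\Big|s_1\rho(x)-\frac1\pi\sqrt{\max(-x,0)}\Big|\,dx=\bigO(\log|x_1|).
\end{equation}

\subsection{Re-scaling and an a priori bound}

Let $a_j=|x_j|^{-1/2}(p_j^2+|x_j|q_j^2)$ and $a_*=\max_ja_j$. We prove that
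\begin{equation}\label{apriori}
C^{-1}\le a_j\le C,\qquad j=1,\ldots,m .
\end{equation}
Fix $j$ and put
\[
\omega=\sqrt{|x_j|},\qquad N=N_j=r\omega\ge r^{3/2},\qquad x=x_j+ry,\qquad P(y)=x/x_j .
\]
A hat denotes multiplication of a vector by ${\rm diag}(\omega^{1/2},\omega^{-1/2})$. This preserves $\wedge$, and $|\hat w_j|^2=a_j$. Equation \eqref{ode} becomes
\begin{equation}\label{scaled}
\frac{d\hat w}{dy}=M(y)\hat w+\frac{\gamma_j}{y}(\hat w\wedge\hat w_j)\hat w_j,\qquad M=N\begin{pmatrix}0&1\\-P&0\end{pmatrix}+M_1,
\end{equation}
where
\[
M_1=\frac{rv}{\omega}\begin{pmatrix}0&0\\1&0\end{pmatrix}+\sum_{l\ne j}\frac{r\gamma_l}{x-x_l}(\,\cdot\wedge\hat w_l)\hat w_l .
\]
The matrix $M_1$ is traceless and analytic in the complex disk $|y|\le\frac34$. In this disk $|x-x_l|\ge\frac14|x_j-x_l|$ for $l\ne j$. Moreover $|\hat w_l|^2\le2a_*|x_j-x_l|/r$ by \eqref{ratio}, and $|v|\le Ca_*r^{-1/2}$. Thus $M_1=\bigO(a_*)$ in the disk.

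By \eqref{CDF},
\[
r\rho(x_j)=M(0)\hat w_j\wedge\hat w_j=Na_j\big(1+\bigO(a_*/N)\big),
\]
and by \eqref{crude} the left side lies between $N/C$ and $CN$. Hence $a_*\le C_1+C_1a_*^2r^{-3/2}$ for a constant $C_1$, which excludes $a_*=2C_1$ when $r$ is large. Now $a_*$ is continuous in $\vec\alpha\in[-\alpha_*,\alpha_*]^m$. At $\vec\alpha=0$ we have $M_1=0$, so $a_*\le C_1$ there. Therefore $a_*<2C_1$ on the whole cube, and \eqref{apriori} follows from the last display.

\subsection{Local analysis near $x_j$}

Let $\vartheta(\eta)={\rm Re}\,\frac{\Gamma'}{\Gamma}(1+i\eta)$, an even function, and let $\ell_j=\frac12|x_j|^{-1/2}e^{\vartheta(\alpha_j/2\pi)}$. The two results of this subsection are
\begin{gather}
\gamma_ja_j=-\frac{\alpha_j}{\pi}+\bigO\Big(\frac1{N_j}\Big),\label{amp}\\
s_j\int_{x_j}^{x_j+r/2}\frac{b_j^2}{x-x_j}\,dx=\int_{x_j+\ell_j}^{x_j+r/2}\frac{p_j^2+|x|q_j^2}{2\pi\sqrt{|x|}}\,\frac{dx}{x-x_j}+\bigO\Big(\frac{\log N_j}{N_j}\Big).\label{local}
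\end{gather}
We keep the notation of \eqref{scaled}. In this subsection, primes denote derivatives in $y$.

\paragraph{Reduction to a scalar equation.}
Use the coordinates $b=\hat w\wedge\hat w_j=b_j$ and $c=\hat w\cdot\hat w_j/a_j$. This change of basis has determinant $1$ and is bounded, by \eqref{apriori}. It turns \eqref{scaled} into
\[
b'=Ab+Bc,\qquad c'=(\tilde B+\gamma_j/y)b-Ac,\qquad b(0)=0,\quad c(0)=1 .
\]
For $|y|\le\frac34$, the coefficients $A,B,\tilde B$ are analytic and $\bigO(N)$, and
\[
-A^2-B\tilde B=\det M=N^2P+\bigO(N),\qquad B=M\hat w_j\wedge\hat w_j=r(p_j^2-xq_j^2)+\bigO(1).
\]
In particular ${\rm Re}\,B\ge N/C$, since $|P-1|\le|y|$. Eliminating $c$, we see that $Y=b/\sqrt B$ satisfies
\begin{equation}\label{scalar}
Y''+\Big(N^2Q-\frac{N\nu}{y}\Big)Y=0,\qquad \nu=\frac{\gamma_jB(0)}N=\bigO(1),
\end{equation}
with
\[
N^2Q=\det M-A'+A\frac{B'}B-\sqrt B\,(B^{-1/2})''-\gamma_j\frac{B-B(0)}{y}.
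\]
By Cauchy's estimates, $Q=P+\bigO(1/N)$ for $|y|\le\frac23$.

\paragraph{Comparison with the Coulomb equation.}
For $Z$ analytic on $|y|\le\frac23$ with $|Z-1|\le\frac45$, put
\[
\mathcal TZ(y)=\nu\bigg(\frac{Z(y)}{\sqrt{Z(0)}\int_0^y\sqrt Z}-\frac1y\bigg).
\]
The singularity at $y=0$ is removable. By the maximum principle, $\mathcal T$ is bounded and Lipschitz in the supremum norm. Define
\[
\tilde Q=Q+\frac{\mathcal TQ}N,\qquad \xi(y)=N\int_0^y\sqrt{\tilde Q},\qquad \eta=\frac{\nu}{2\sqrt{\tilde Q(0)}}=\bigO(1).
\]
These choices are made so that
\[
(\xi')^2\Big(1-\frac{2\eta}\xi\Big)=N^2\tilde Q-N\mathcal T\tilde Q-\frac{N\nu}y=N^2Q-\frac{N\nu}y+\bigO(1).
\]
On $[0,\frac12]$ we have $\xi'=r\sqrt{|x|}+\bigO(1)$, and the Schwarzian derivative of $\xi$ is $\bigO(1)$. The Liouville substitution $U(\xi)=\sqrt{\xi'}\,Y$ thus transforms \eqref{scalar} into
\begin{equation}\label{pert}
U_{\xi\xi}+\Big(1-\frac{2\eta}{\xi}\Big)U=\mathcal E U,\qquad \mathcal E=\bigO(N^{-2}),\qquad 0<\xi\le L:=\xi(\tfrac12),
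\end{equation}
where $L$ is of order $N$. In terms of
\begin{equation}\label{Omega}
\Omega(y)=\frac{B}{\xi'}=\frac{p_j^2+|x|q_j^2}{\sqrt{|x|}}+\bigO\Big(\frac1N\Big),
\end{equation}
we have $b=\sqrt\Omega\,U$ and $2\eta=\gamma_j\Omega(0)$. Also $U(0)=0$, and $U_\xi(0)=\sqrt{\Omega(0)}$ because $b'(0)=B(0)$.

Let $\FF,\GG$ be the Coulomb functions of the appendix. Variation of constants gives
\[
U(\xi)=\kappa\FF(\xi)+\int_0^\xi\big(\FF(\xi)\GG(t)-\GG(\xi)\FF(t)\big)\mathcal E(t)U(t)\,dt,\qquad \kappa=\frac{\sqrt{\Omega(0)}}{C_\eta}.
\]
Since $\FF$ and $\GG$ are bounded, $U$ is bounded, and then
\begin{equation}\label{U}
U=\kappa\FF+\bigO(\xi/N^2),\qquad U_\xi(L)=\kappa\FF_\xi(L)+\bigO(1/N).
\end{equation}
By \eqref{Gamow},
\begin{equation}\label{kappa}
\gamma_j\kappa^2=\frac{2\eta}{C_\eta^2}=\frac{e^{2\pi\eta}-1}{\pi}.
\end{equation}

\paragraph{Evaluation of $\kappa$ and $\eta$.}
At $y=\frac12$, formulas \eqref{CDF}, \eqref{U} and \eqref{Fas} give
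\[
r\rho=b'c-c'b=\frac{(b')^2+b^2\det M}{B}-\frac{\gamma_jb^2}{y}=\xi'\,(U_\xi^2+U^2)+\bigO(1)=r\sqrt{|x|}\,\kappa^2+\bigO(1).
\]
At the same point, \eqref{density} says that $r\rho=r\sqrt{|x|}/(\pi s_j)+\bigO(1)$. Therefore
\begin{equation}\label{kappa2}
\kappa^2=\frac1{\pi s_j}+\bigO\Big(\frac1N\Big).
\end{equation}
Inserting this in \eqref{kappa} and using $1+\gamma_j/s_j=e^{-\alpha_j}$, we obtain $\eta=-\alpha_j/2\pi+\bigO(1/N)$. As $2\eta=\gamma_j\Omega(0)=\gamma_ja_j+\bigO(1/N)$, this proves \eqref{amp}.

\paragraph{Evaluation of the integral.}
By \eqref{U} and \eqref{kappa2}, the left side of \eqref{local} equals
\[
s_j\int_0^{1/2}\frac\Omega yU^2\,dy=\frac1\pi\int_0^{1/2}\frac\Omega y\,\FF(\xi)^2\,dy+\bigO\Big(\frac{\log N}N\Big).
\]
Write $\Omega/y=\Omega(0)\xi'/\xi+\lambda(y)$, where $\lambda$ and $\lambda'$ are bounded. We apply \eqref{Flog} to the first part. In the second part we integrate by parts and use \eqref{Fmean}. The result is
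\[
\int_0^{1/2}\frac\Omega y\,\FF(\xi)^2\,dy=\frac{\Omega(0)}2\big(\log2L-\vartheta(\eta)\big)+\frac12\int_0^{1/2}\lambda\,dy+\bigO\Big(\frac{\log N}N\Big).
\]
Since $\xi(\ell_j/r)=\frac12e^{\vartheta(\eta)}+\bigO(1/N)$, the right side is $\frac12\int_{\ell_j/r}^{1/2}\Omega\,dy/y+\bigO(N^{-1}\log N)$. Together with \eqref{Omega}, this proves \eqref{local}.

\subsection{Averaging on $(x_1,+\infty)$}

Put $X=|x_1|$ and let $z\in[x_1,x_1/2]$. Let $h=1$, or $h=1/(x-x_j)$ with $x_j<z$. We show that for all real $p,q$,
\begin{equation}\label{average}
s_1\int_z^\infty h\,(p\psi-q\varphi)^2dx=\int_z^0h\,\frac{p^2+|x|q^2}{2\pi\sqrt{|x|}}\,dx+\bigO\Big(h(z)(p^2+Xq^2)\frac{\log X}{X}\Big).
\end{equation}
Write \eqref{ode} as $w'=(\varphi,x\psi)^T+R$, with $R=(R_1,R_2)^T=(0,v\psi)^T+\sum_l\gamma_lk_lw_l$. In combination with $\rho=w'\wedge w$, this gives
\begin{equation}\label{three}
2\varphi^2=\rho+(\psi\varphi)'-2R_1\varphi,\qquad -2x\psi^2=\rho-(\psi\varphi)'+2R_2\psi,\qquad 2\psi\varphi=(\psi^2)'-2R_1\psi .
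\end{equation}

\paragraph{Bounds for $w$ and $R$.}
We use the norm $\|(q,p)^T\|^2=X^{1/2}q^2+X^{-1/2}p^2$, for which $|w\wedge w_l|\le\|w\|\,\|w_l\|$. Let $x>x_1$. By \eqref{apriori}, $|v|\le CX^{-1/2}$ and $\|w_l\|^2\le C|x_l|/X\le C(1+(x-x_l)/X)$. Hence $\|(0,v\psi)^T\|\le C\|w\|/X$ and, by \eqref{CDF},
\[
\|k_lw_l\|\le C\|w\|\Big(\frac1X+\frac1{x-x_l}\Big),\qquad k_l^2\le\frac{C\|w\|^2}{x-x_l}\Big(\frac1X+\frac1{x-x_l}\Big).
\]

On $[x_1,x_1/2]$ we also have $|k_1|\le\sqrt{\rho(x)\rho(x_1)}\le C\sqrt X$, so $\|R\|\le C\sqrt X+C\|w\|/r$. Adding the first two identities in \eqref{three} gives $\varphi^2+|x|\psi^2=\rho-R\wedge w$. Thus $\sqrt X\|w\|^2\le C\sqrt X(1+\|w\|)+C\|w\|^2/r$, and so
\begin{equation}\label{bulk}
\|w\|\le C,\qquad \|R\|\le C\min\Big(\sqrt X,\frac1{x-x_1}\Big)\qquad\text{on }[x_1,x_1/2].
\end{equation}

On $[x_1/2,+\infty)$ we have $\|R\|\le C\|w\|/X$ and $k_l^2\le C\|w\|^2/X^2$. Let $J$ be the integral of $\|w\|^2$ over this half-line, which is finite. Integrating \eqref{rhoprime} and the first identity in \eqref{three}, and using \eqref{crude} and \eqref{bulk}, we get
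\[
\int_{x_1/2}^\infty\psi^2\le C\sqrt X+\frac{CJ}{X^2},\qquad \int_{x_1/2}^\infty\varphi^2\le CX^{3/2}+\frac{CJ}X .
\]
So $J\le CX+CJX^{-3/2}$, that is, $J\le CX$. Since $h$ is positive and non-increasing, and $|h'|\le2h(z)/X$ on $[x_1/2,+\infty)$, we conclude that
\begin{equation}\label{errors}
\int_{x_1}^\infty\|R\|\,\|w\|\le C\log X,\qquad \int_{x_1/2}^\infty k_l^2\le\frac CX,\qquad h(z)\|w(z)\|^2+\int_z^\infty|h'|\,\|w\|^2\le Ch(z).
\end{equation}

\paragraph{Integration by parts.}
Multiply the first and third identities in \eqref{three} by $h$, integrate the derivatives by parts, and use \eqref{L1} and \eqref{errors}. This gives
\[
s_1\int_z^\infty h\varphi^2=\int_z^0h\,\frac{\sqrt{|x|}}{2\pi}\,dx+\bigO(h(z)\log X),\qquad \int_z^\infty h\psi\varphi=\bigO\Big(h(z)\frac{\log X}{\sqrt X}\Big).
\]
On $[z,x_1/2]$, the function $h/|x|$ has supremum and total variation $\bigO(h(z)/X)$. The second identity in \eqref{three} then gives in the same way
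\[
s_1\int_z^{x_1/2}h\psi^2=\int_z^{x_1/2}\frac{h\,dx}{2\pi\sqrt{|x|}}+\bigO\Big(h(z)\frac{\log X}X\Big).
\]
On the remaining half-line we use \eqref{rhoprime} and \eqref{errors}, followed by \eqref{density} and \eqref{L1}:
\[
s_1\int_{x_1/2}^\infty h\psi^2=s_1(h\rho)(x_1/2)+s_1\int_{x_1/2}^\infty h'\rho+\bigO\Big(\frac{h(z)}X\Big)=\int_{x_1/2}^0\frac{h\,dx}{2\pi\sqrt{|x|}}+\bigO\Big(h(z)\frac{\log X}X\Big).
\]
Expanding $(p\psi-q\varphi)^2$ now proves \eqref{average}.

\section{Integration of the differential identity}\label{sec:int}

We abbreviate $\epsilon=r^{-3/2}\log r$. Since $X\ge r$ and $N_j\ge r^{3/2}$, the quantities $r^{-1}X^{-1/2}\log X$ and $N_j^{-1}\log N_j$ are $\bigO(\epsilon)$.

\subsection{Asymptotics for the differential identity}

We evaluate $I_j$ by \eqref{average}. For the term $q_j^2\psi^2$, take $h=1$, $z=x_1$ and $(p,q)=(q_j,0)$. For the term $b_j^2/(x-x_j)$, take $h=1/(x-x_j)$ and $(p,q)=(p_j,q_j)$, with $z=x_1$ if $j\ge2$. If $j=1$, take $z=x_1+r/2$ instead and use \eqref{local} on $(x_1,z)$. All errors are $\bigO(\epsilon)$, because \eqref{apriori} and \eqref{ratio} give $q_j^2\le C/\sqrt X$ and $h(z)(p_j^2+Xq_j^2)\le C\sqrt X/r$.

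The main terms combine through the identities, valid for $x_j<x,z<0$,
\[
q_j^2+\frac{p_j^2+|x|q_j^2}{x-x_j}=\frac{a_j\sqrt{|x_j|}}{x-x_j},\qquad \int_z^0\frac{\sqrt{|x_j|}\,dx}{\sqrt{|x|}\,(x-x_j)}=2\pi^2\Sigma(z,x_j).
\]
For $j=1$, the interval $(x_1,x_1+\ell_1)$ contributes only $\bigO(X^{-3/2})$ to the main term of $q_1^2\psi^2$. Therefore
\begin{align*}
I_j&=\pi a_j\Sigma(x_1,x_j)+\bigO(\epsilon),\qquad j\ge2,\\
I_1&=\pi a_1\Sigma(x_1+\ell_1,x_1)+\bigO(\epsilon)=\pi a_1\Big(\sigma^2(x_1)-\frac{\vartheta(\alpha_1/2\pi)}{2\pi^2}\Big)+\bigO(\epsilon).
\end{align*}
The factor multiplying $a_j$ is $\bigO(\log N_j)$ in each case. Substituting into \eqref{diffid} and using \eqref{amp}, we arrive at
\begin{equation}\label{dSas}
\partial_{\alpha_1}S=\alpha_1\Big(\sigma^2(x_1)-\frac{\vartheta(\alpha_1/2\pi)}{2\pi^2}\Big)+\sum_{j=2}^m\alpha_j\Sigma(x_1,x_j)+\bigO(\epsilon).
\end{equation}

\subsection{Proof of Theorem \ref{thm}}

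\paragraph{Integration in $\alpha_1$.}
In our parameters,
\[
\Lambda=\sum_j\Big(\alpha_j\mu(x_j)+\tfrac12\alpha_j^2\sigma^2(x_j)+\log G(1+\beta_j)G(1-\beta_j)\Big)+\sum_{k<j}\alpha_j\alpha_k\Sigma(x_k,x_j).
\]
We have $\D\mu=\frac32\mu$, $\D\sigma^2=\frac3{4\pi^2}$ and $\D\Sigma=0$. The formula $\frac{G'}{G}(1+z)=\frac12\log2\pi-\frac12-z+z\frac{\Gamma'}{\Gamma}(1+z)$, see \cite[5.17.4]{NIST}, gives
\[
\partial_{\alpha_1}\log G(1+\beta_1)G(1-\beta_1)=\frac{\alpha_1}{2\pi^2}\big(1-\vartheta(\alpha_1/2\pi)\big).
\]
So the main term in \eqref{dSas} is exactly $\partial_{\alpha_1}(1-\frac23\D)\Lambda$. In addition, \eqref{L1} gives
\[
\partial_{\alpha_1}\log E=s_1\langle\rho\rangle=\mu(x_1)+\bigO(\log|x_1|).
\]
At $\alpha_1=0$ we have $\gamma_1=0$, and $\log E$, $S$, $\Lambda$ reduce to the same quantities for the points $x_2,\ldots,x_m$. These points again satisfy \eqref{sep}, and all three quantities vanish when no points are left. Integrating in $\alpha_1$ and using induction on $m$, we obtain
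\begin{equation}\label{Sas}
S=\big(1-\tfrac23\D\big)\Lambda+\bigO(\epsilon),\qquad \log E=\sum_j\alpha_j\mu(x_j)+\bigO(\log|x_m|).
\end{equation}

\paragraph{Integration along rays.}
By \eqref{var}, \eqref{ode} and \eqref{CDF},
\[
\D q_j=x_j\psi'(x_j)-\sum_l\gamma_lx_lq_lk(x_j,x_l)=x_jp_j+\sum_l\gamma_lq_l\,(w_j\wedge w_l)=(x_j-v)p_j+q_j\sum_l\gamma_lq_lp_l .
\]
According to \eqref{apriori}, $q_lp_l=\bigO(1)$, while $q_l^2$ and $v$ are $\bigO(r^{-1/2})$. Hence
\[
\frac{q_j^2}{x_j}=\bigO(r^{-3/2}),\qquad \D\frac{q_j^2}{2x_j}=q_jp_j+\bigO(r^{-3/2}).
\]
The first part of \eqref{Sas} can therefore be written as
\[
\big(1-\tfrac23\D\big)\Delta=\bigO(\epsilon),\qquad \Delta:=\log E-\Lambda+\sum_j\frac{\gamma_jq_j^2}{4x_j}.
\]
If $\vec x$ satisfies \eqref{sep}, then so does $t\vec x$ for all $t\ge1$. Thus
\[
\frac{d}{dt}\Big(t^{-3/2}\Delta(t\vec x)\Big)=-\tfrac32\,t^{-5/2}\Big[\big(1-\tfrac23\D\big)\Delta\Big](t\vec x)=\bigO(\epsilon\,t^{-5/2}).
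\]
By the second part of \eqref{Sas}, $t^{-3/2}\Delta(t\vec x)\to0$ as $t\to\infty$ with $\vec x$ fixed. Integrating over $t\ge1$ gives $\Delta(\vec x)=\bigO(\epsilon)$, which is \eqref{explicit}. Finally, subtract from \eqref{explicit} its one-point versions at $x_1,\ldots,x_m$. Since $\Sigma(x_k,x_j)=\Sigma(\tau_k,\tau_j)$, the result is \eqref{product}. \qed

\appendix
\section{Coulomb wave functions}

In this appendix $\eta$ ranges over a compact subset of $\mathbb R$, and primes denote derivatives in $\xi$. The Coulomb functions $\FF=F_0(\eta,\xi)$ and $\GG=G_0(\eta,\xi)$ are real solutions of $U''+(1-2\eta/\xi)U=0$ on $\xi>0$, with $\FF'\GG-\FF\GG'=1$. The function $\FF$ is entire in $\xi$, and
\begin{equation}\label{Gamow}
\FF(0)=0,\qquad \FF'(0)=C_\eta>0,\qquad C_\eta^2=\frac{2\pi\eta}{e^{2\pi\eta}-1},\qquad \GG(0)=\frac1{C_\eta},
\end{equation}
with $C_0=1$. Moreover,
\[
\GG+i\FF=\frac{e^{i\theta}}{\Gamma(1+i\eta)}\int_0^\infty e^{-t}t^{i\eta}\Big(1+\frac{it}{2\xi}\Big)^{-i\eta}dt,\qquad \theta=\xi-\eta\log2\xi+\arg\Gamma(1+i\eta).
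\]
For these facts see \cite[\S33.2, \S33.5(i) and 13.4.4]{NIST}.

The integral representation shows that $\FF$ and $\GG$ are bounded on $(0,+\infty)$, and that
\begin{equation}\label{Fas}
\GG+i\FF=e^{i\theta}\big(1+\bigO(1/\xi)\big),\qquad \xi\ge1 .
\end{equation}
It also shows that the $\bigO$-term remains $\bigO(1/\xi)$ after applying $\partial_\xi$, $\partial_\eta$ or both. In particular $\FF^2+(\FF')^2=1+\bigO(1/\xi)$ and $\FF^2-\frac12=-\frac14(\sin2\theta)'+\bigO(1/\xi)$ for $\xi\geq1$, so
\begin{equation}\label{Fmean}
\int_0^L\Big(\FF^2-\frac12\Big)d\xi=\bigO\big(\log(2+L)\big),\qquad L\ge0 .
\end{equation}
Differentiating the Coulomb equation in $\eta$ gives $(\FF\,\partial_\eta\FF'-\FF'\partial_\eta\FF)'=2\FF^2/\xi$. The expression in parentheses vanishes at $\xi=0$. By \eqref{Fas}, it equals $-\partial_\eta\theta+\bigO(\xi^{-1}\log\xi)$ for large $\xi$. Since $\partial_\eta\theta=\vartheta(\eta)-\log2\xi$, we conclude that
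\begin{equation}\label{Flog}
\int_0^L\FF^2\,\frac{d\xi}\xi=\frac12\big(\log2L-\vartheta(\eta)\big)+\bigO\Big(\frac{\log L}L\Big),\qquad L\ge2 .
\end{equation}

\end{document}
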